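\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\subset}{\subseteq}

\title{Hamilton Circles in Powers of Countable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamilton circle, cube of a graph, infinite graph, end, Eulerian decomposition.}
\subjclass[2020]{Primary: 05C45, 05C63. Secondary: 05C76, 54F15}

\begin{document}

\begin{abstract}
We determine which countable graphs have a Hamiltonian cube, using decompositions that resemble the Eulerian decompositions that Gartside and Pitz introduced for Peano continua.

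First, we disprove Georgakopoulos's conjecture from 2009 that the cube of every countable connected graph has a Hamilton circle. Next, we show that a single obstruction accounts for all counterexamples, and that without it any two vertices of the cube are joined by a Hamilton arc. Finally, we prove that the conjecture becomes true when the exponent three is replaced by any larger one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Hamiltonian Problem for Powers}

The \emph{$k$th power} $G^k$ of a graph $G$ has the same vertices as $G$, two of them being adjacent if their distance in $G$ is at most $k$. Two classical theorems describe the Hamiltonicity of powers of finite graphs. By Sekanina \cite{Sekanina} and Karaganis \cite{Karaganis}, the cube of a connected graph has a Hamilton path between any two vertices. By Fleischner \cite{Fleischner}, the square of a $2$-connected graph has a Hamilton cycle.

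The early extensions to infinite graphs concern spanning rays and double rays; see Sekanina \cite{Sekanina} for cubes and Thomassen \cite{Thomassen} for squares of locally finite graphs. These objects can exist only in graphs with at most two ends. The topological approach of Diestel and K\"uhn \cite{DK} removes this restriction. Here one adds the ends to a graph $H$ to obtain a space $|H|$. A \emph{Hamilton circle} of $H$ is a copy of $S^1$ in $|H|$ containing all vertices, and a \emph{Hamilton arc} is defined likewise. See \cite{Diestel,DSurv} for background.

Georgakopoulos \cite{Geo} proved that the cube of a connected locally finite graph, and the square of a $2$-connected one, have Hamilton circles. A graph with a Hamilton circle is necessarily countable, and he conjectured that both theorems extend to all countable graphs \cite{Geo,OPG}. Our subject is the first of these conjectures.

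\begin{conj}[Georgakopoulos]\label{conj_cube}
The cube of every countable connected graph on at least three vertices has a Hamilton circle.
\end{conj}

To our knowledge, this has remained open. The present paper has three aims:
\begin{enumerate}
\item to disprove Conjecture~\ref{conj_cube};
\item to characterise the countable graphs for which its conclusion holds; and
\item to find the least exponent that works for all countable connected graphs.
\end{enumerate}

\subsubsection{The counterexample}
Call a vertex \emph{large} if it has infinite degree in $G$, and \emph{small} otherwise.

\begin{theorem}\label{thm_example}
There is a countable tree with three large vertices whose cube has no Hamilton circle.
\end{theorem}

The reason is that two adjacent large vertices determine the same end of $G^3$, and yet a Hamilton circle may be unable to travel back and forth between their neighbourhoods. It must then approach this end separately through each neighbourhood, and a circle has only two ways to approach a point.

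\subsubsection{The characterisation}
We now describe the obstruction in general. Throughout, `almost all' means all but finitely many. Two large vertices are \emph{linked} if they have infinitely many common neighbours in $G$.

\begin{defn}[Legs and traps]\label{def_trap}
Let $U$ be a finite set of large vertices. A \emph{leg} of $U$ is a component $L$ of $G-U$ such that
\begin{itemize}
\item exactly one vertex $r \in L$, the \emph{root} of $L$, has neighbours in $U$,
\item $r$ is small and $L \neq \{r\}$, and
\item each component of $L-r$ has at least two vertices and contains exactly one neighbour of $r$.
\end{itemize}
We call $U$ a \emph{trap} if it is non-empty, it is connected under the relation of being linked, and almost all neighbours of $U$ are roots of legs of $U$.
\end{defn}

Form a multigraph $G^*$ by adding infinitely many \emph{dummy edges} parallel to each edge of $G$ with two large endvertices. Obtain $G^\dagger$ from $G^*$ by deleting all dummy edges that have an endvertex in a trap. A \emph{class} is a maximal set of vertices no two of which are separated by a finite edge cut of $G^*$. A \emph{zone} is a maximal set of large vertices no two of which are separated by a finite edge cut of $G^\dagger$. So a class is either a single small vertex or a disjoint union of zones.

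\begin{theorem}\label{thm_cube}
For a countable connected graph $G$ on at least three vertices, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{i} $G^3$ has a Hamilton circle,
\item\label{ii} $G^3$ has a Hamilton arc between any two distinct vertices, and
\item\label{iii} every class contains at most two zones.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor_classes}
Conjecture~\ref{conj_cube} holds for every graph that has
\begin{enumerate}[label=(\Alph*)]
\item only finitely many bridges, or
\item no two adjacent large vertices, or
\item at most two large vertices.
\end{enumerate}
\end{cor}

Part (B) contains Georgakopoulos's theorem on cubes of locally finite graphs, and part (C) shows that the number three in Theorem~\ref{thm_example} cannot be lowered.

\subsubsection{Higher powers}
From the fourth power on, traps cause no difficulty.

\begin{theorem}\label{thm_higher}
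Let $G$ be a countable connected graph on at least three vertices, and let $k \geq 4$. Then $G^k$ has a Hamilton circle, and a Hamilton arc between any two distinct vertices.
\end{theorem}

By Theorem~\ref{thm_example}, the bound $k \geq 4$ is best possible. The same threshold occurs in Heinrich's characterisation \cite{Heinrich} of the graphs whose $k$th power has a spanning ray. We know that paper only indirectly, and examples related to ours may be implicit in it.

\subsubsection{The method}
Gartside and Pitz \cite{GP} construct Euler tours of a Peano continuum by cutting the space into connected tiles, arranging these along an Eulerian graph with the help of dummy edges, and refining until the tiles have shrunk to points. Our construction resembles this scheme, and we borrow its terminology.

Their decompositions are finite, and their tours may pass through a point many times. A Hamilton circle must visit each end exactly once, and this leads us to infinite decompositions. We remove one class, cut the remainder into tiles, and view the tiles as edges between the vertices of that class. These edges are then covered by two infinite trails. This is done greedily, as for the infinite Euler lines of Erd\H{o}s, Gr\"unwald and V\'azsonyi \cite{EGV}. Each trail can serve one zone, which explains condition \ref{iii}. When the class is a small vertex, the procedure reduces to the familiar induction step for cubes of finite graphs \cite{Sekanina,Karaganis}.

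Section~\ref{sec_ends} relates ends to edge cuts. Section~\ref{sec_approx} turns decompositions into Hamilton arcs, and Section~\ref{sec_decomp} constructs the decompositions. The necessity of \ref{iii} is proved in Section~\ref{sec_nec}.

\subsection{Notation and Essentials}

Throughout, $G$ is a countable connected simple graph with vertex set $V$, $k \geq 3$ is an integer, and $H=G^k$. Distances $d(x,y)$, neighbours and neighbourhoods $N(u)$ refer to $G$ unless stated otherwise.

\subsubsection{The space $|H|$}
The points of $|H|$ are the vertices, the inner points of edges, and the ends of $H$. Edges are copies of the unit interval. A basic neighbourhood of a vertex consists of a half-open initial piece of each edge at that vertex. For an end $\omega$ and a finite set $X \subset V$, let $C(X,\omega)$ be the component of $H-X$ in which the rays of $\omega$ have tails. A basic neighbourhood of $\omega$ consists of $C(X,\omega)$, all ends with a ray in it, and a half-open initial piece of each edge from $C(X,\omega)$ to $X$. This space is Hausdorff. A circle in $|H|$ contains every edge of which it contains an inner point, and it contains exactly two edges at each of its vertices.

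A set $A \subset V$ is \emph{finitely separated} if some finite set of vertices meets all edges of $H$ between $A$ and $V \setminus A$. These sets form a Boolean algebra, which contains all finite sets and all components of $H-X$ for finite $X$. An end \emph{lives in} such a set $A$ if its rays have tails in $A$. Every end lives in exactly one of $A$ and $V\setminus A$, and has a neighbourhood whose vertices all lie on that side. Deleting the inner points of the edges between the two sides therefore disconnects one side from the other, which gives the following standard fact.

\begin{lemma}\label{lem_jump}
If $A$ is finitely separated, then every arc in $|H|$ from a vertex in $A$ to a vertex outside $A$ contains an edge between $A$ and $V \setminus A$. \qed
\end{lemma}

\subsubsection{A tree with non-Hamiltonian cube}
The counterexample needs no further preparation.

\begin{proof}[Proof of Theorem~\ref{thm_example}]
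Start with a path $u_1u_2u_3$, and attach to each $u_i$ infinitely many paths $u_ixyz$ with new vertices $x,y,z$. The sets $\{x,y,z\}$ are the legs of $\{u_i\}$. Let $G$ be the resulting tree and $H=G^3$.

The sets $N(u_1) \cup N(u_2)$ and $N(u_2) \cup N(u_3)$ are cliques of $H$. So for each finite $X$, all legs avoiding $X$ lie in one component of $H-X$, and $H$ has just one end. A Hamilton circle would thus consist of this end and a spanning double ray $D$.

Almost all legs send no edge of $D$ to $\{u_1,u_2,u_3\}$. Consider such a leg $\{x,y,z\}$ at $u_i$. The only neighbours of $z$ in $H$ are $x$, $y$ and $u_i$, so $xzy$ is a subpath of $D$. The second neighbour of $y$ on $D$ is not $x$. It must therefore be the root of another leg at the same vertex $u_i$.

Hence each of the two tails of $D$ eventually runs through one leg after another. From then on, a leg entered at its root is left at its vertex $y$, so the next leg lies at the same $u_i$ and is again entered at its root. The tail can pass between legs at different vertices $u_i$ only along an edge joining two roots, and by the previous sentence it does so at most once. So each tail eventually stays in the legs of a single $u_i$. But then $D$ misses almost all legs of one of $u_1,u_2,u_3$, a contradiction.
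\end{proof}

\section{Ends, Classes and Zones}\label{sec_ends}

\subsection{Overview}
In order to treat all exponents together, we extend our definitions. For general $k$, let $G^*$ arise from $G$ by adding infinitely many dummy edges between any two distinct large vertices at distance at most $k-2$. For $k=3$ this agrees with the introduction. For $k \geq 4$ we declare that there are no traps, so that $G^\dagger=G^*$. Classes and zones are defined as before. In particular, for $k \geq 4$ every class contains at most one zone.

Let $\B$ be the Boolean algebra of all sets $S \subset V$ that are left by only finitely many edges of $G^*$. Equivalently, $S$ is left by finitely many edges of $G$ and by no dummy edge. Every $S \in \B$ is a union of classes, and contains almost all neighbours of each of its large vertices. We show that $\B$ describes the ends of $H$, and then collect the facts we need about connected sets in $\B$ and about zones.

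\subsection{Ends and Edge Cuts}

\begin{lemma}\label{lem_ends}
A set of vertices is finitely separated if and only if it differs from a member of $\B$ in finitely many vertices. Moreover, $H-X$ has finitely many components for every finite $X \subset V$.
\end{lemma}

\begin{proof}
Let $S \in \B$, and let $F$ be the set of endvertices of the edges of $G$ leaving $S$. Consider the paths in $G$ of length at most $k$ that start in $F$ and in which all vertices, except possibly the last, are small. The set $X$ of their last vertices is finite.

Let $p_0 \ldots p_m$ be a path in $G$ with $m \leq k$, $p_0 \in S$ and $p_m \notin S$. Its large inner vertices have pairwise distance at most $k-2$, so they lie on the same side. By symmetry, assume that none of them lies in $S$. Let $j$ be least with $p_{j+1} \notin S$. Then $p_j \in F$ and $p_1,\ldots,p_j$ are small, so $p_0 \in X$. Hence $S$ is finitely separated, and so are its finite modifications.

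Conversely, let a finite set $X$ meet all edges of $H$ between $A$ and $V \setminus A$. For each large vertex $u$, the set $N(u) \setminus X$ is an infinite clique of $H$, so it lies inside $A$ or outside $A$. Let $S$ consist of the small vertices of $A$ and the large vertices $u$ with $N(u)\setminus X \subset A$. Then $S$ and $A$ agree outside $X$. An edge of $G$ leaving $S$ has both endvertices in $X$, or has a small endvertex in $X$. So there are finitely many such edges. If $uv$ is a dummy edge, then any vertex of $N(u)\setminus X$ has distance at most $k$ from any vertex of $N(v) \setminus X$, so $u$ and $v$ lie on the same side of $S$. Thus $S \in \B$.

Finally, if $X \neq \emptyset$, then every component of $H-X$ meets one of the finitely many cliques $N(x)\setminus X$ with $x \in X$.
\end{proof}

For a large vertex $u$, the infinite clique $N(u)$ converges to an end $\omega_u$ of $H$. This end lives in $S \in \B$ if and only if $u \in S$. By Lemma~\ref{lem_ends}, any two ends are separated by a member of $\B$. Hence $\omega_u=\omega_v$ if and only if $u$ and $v$ belong to the same class.

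\subsection{Regions}
A \emph{region} is a non-empty set $R \in \B$ such that $G^*[R]$ is connected. By the \emph{components} of a set $S \in \B$ we mean the vertex sets of the components of $G^*[S]$. They are regions, and since $G$ is connected there are only finitely many of them.

Two observations will be used without further mention. First, in a region with at least two vertices, every vertex has a neighbour in that region: a small vertex has no dummy edges, and a large vertex has almost all its neighbours there. Second, an edge of $G^*$ leaving a class is an edge of $G$, and if the class consists of large vertices, then the outer endvertex of that edge is small.

\begin{lemma}[Cutting lemma]\label{lem_cut}
Let $Q$ be a region, $K \subset Q$ a class, and $F \subset Q \setminus K$ finite. Then there are finitely many disjoint regions in $Q \setminus K$ such that
\begin{enumerate}[label=(\alph*)]
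\item every non-empty subset of $F$ that is connected in $G^*$ lies in one of them, and
\item deleting any selection of them from $Q$ leaves a region.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex of $F$ is separated from $K$ by a member of $\B$, so there is $S \in \B$ with $F \subset S \subset Q \setminus K$. The class $K$ lies in a single component $Q'$ of $Q \setminus S$. The components of $Q \setminus Q'$ satisfy (a). Each of them sends an edge to $Q'$, which gives (b).
\end{proof}

\subsection{Traps and Zones}
For a trap $U$, let $U^+$ be the union of $U$ and all its legs.

\begin{lemma}\label{lem_zones}
Let $k=3$.
\begin{enumerate}[label=(\alph*)]
\item Every trap $U$ is a zone. Its legs belong to $\B$ and avoid the class containing $U$. Only finitely many edges of $G^\dagger$ leave $U^+$.
\item If a class $K$ consists of exactly two zones, then an edge of $G$ joins them, and at least one of them is a trap.
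\end{enumerate}
\end{lemma}

\begin{proof}
(a) All edges of $G^*$ leaving a leg start at its root, which is small. So every leg belongs to $\B$, and since it avoids $U$, it avoids every class meeting $U$. An edge of $G$ leaving $U^+$ joins $U$ to a neighbour that is not the root of a leg. There are finitely many of these edges, and $G^\dagger$ has no dummy edges at $U$. Thus every vertex outside $U$ is separated from $U$ by a finite cut of $G^\dagger$, given either by $U^+$ or by a leg. No finite cut separates two linked vertices, so $U$ is a zone.

(b) Let $S$ be one side of a finite cut of $G^\dagger$ separating the two zones. Choose $B \in \B$ containing $K$ and avoiding all large endvertices of this cut that lie outside $K$. The set $S \cap B$ splits $K$, so it is not in $\B$. As only finitely many edges of $G$ leave it, one of them, $e$ say, has two large endvertices. Since $B \in \B$, both endvertices lie in $B$. So $e$ leaves $S$, and by the choice of $B$ both its endvertices lie in $K$. Hence $e$ joins the two zones. It has no parallel dummy edges in $G^\dagger$, so one of its endvertices lies in a trap, and (a) applies.
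\end{proof}

\section{Approximating by Decompositions}\label{sec_approx}

\subsection{Setup and Definitions}
We shall obtain a Hamilton arc from a linear order on $V$, and this order from a sequence of ever finer ordered partitions. Fix an enumeration of $V$. For non-empty $T \subset V$, let $t(T)$ be the vertex of $T$ that comes first in this enumeration.

\begin{defn}[Tile]
A \emph{tile} is a set $T$, either a region or a singleton, together with an \emph{entry} and an \emph{exit} in $T$. These two \emph{terminals} must be distinct unless $|T|=1$. The \emph{depth} of $T$ is the distance in $G^*[T]$ from $t(T)$ to the nearer terminal.
\end{defn}

\begin{defn}[Decomposition]\label{def_decomp}
Let $R$ be a tile with entry $a$ and exit $b \neq a$. A \emph{decomposition} of $R$ is a linearly ordered partition of $R$ into tiles such that:
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} the order is finite, or is an infinite sequence followed by a reversed infinite sequence; the first tile has entry $a$, and the last tile has exit $b$;
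\item\label{D2} for any two consecutive tiles, the exit of the first has distance at most $k$ from the entry of the second;
\item\label{D3} for every $S \in \B$, either almost all tiles lie in $S$, or almost all tiles lie in $V \setminus S$; and
\item\label{D4} the tile containing $t(R)$ is a singleton or has smaller depth than $R$.
\end{enumerate}
\end{defn}

Condition \ref{D3} makes the two halves of an infinite decomposition converge to a common end. Condition \ref{D4} plays the role of the requirement in \cite{GP} that the widths of the decompositions tend to zero.

\subsection{From Orders to Arcs}
Given a linear order on $V$, an \emph{interval} will always mean a set $[x,y]$ with $x \leq y$ in $V$. A \emph{jump} is a pair of consecutive vertices. A \emph{gap} is a non-empty proper initial segment $I$ of $V$ such that $I$ has no greatest and $V \setminus I$ has no least element. An interval \emph{straddles} the gap $I$ if it meets both $I$ and $V \setminus I$.

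\begin{lemma}\label{lem_order}
Suppose that $V$ is linearly ordered with least element $a$ and greatest element $b \neq a$, and that
\begin{enumerate}[label=\textnormal{(O\arabic*)}]
\item\label{O1} every jump is an edge of $H$,
\item\label{O2} every finitely separated set is a finite union of intervals, and
\item\label{O3} every interval $[a,v]$ is finitely separated.
\end{enumerate}
Then $H$ has a Hamilton arc from $a$ to $b$.
\end{lemma}

\begin{proof}
By \ref{O3}, all intervals are finitely separated. Applying \ref{O2} to $V \setminus \{v\}$, we see that every $v \neq b$ has an immediate successor and every $v \neq a$ an immediate predecessor.

For an end $\omega$, let $I(\omega)$ be the set of all $v$ such that $\omega$ does not live in $[a,v]$. Adding or deleting one vertex does not change whether $\omega$ lives in a set, so $I(\omega)$ is a gap. Moreover, $\omega$ lives in an interval if and only if this interval straddles $I(\omega)$. By \ref{O2}, the gap $I(\omega)$ thus determines all finitely separated sets in which $\omega$ lives. Hence $\omega \mapsto I(\omega)$ is injective.

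To see that every gap $I$ arises in this way, let $X \subset V$ be finite. By \ref{O2} and Lemma~\ref{lem_ends}, we can partition $V$ into finitely many intervals, each contained in $X$ or in a component of $H-X$. One of them straddles $I$. It is infinite, so it lies in a component $C(X)$ of $H-X$. Any two intervals straddling $I$ meet, so $C(X') \subset C(X)$ whenever $X \subset X'$. Since $V$ is countable, there is a ray with a tail in every $C(X)$, and its end $\omega$ satisfies $I(\omega)=I$.

Now extend the order on $V$ by inserting a point into each gap and a copy of $(0,1)$ into each jump. The result $\Lambda$ is a complete, dense, separable linear order with endpoints, so it is homeomorphic to $[0,1]$. Define an injection $\Lambda \to |H|$ by sending vertices to themselves, the point at $I(\omega)$ to $\omega$, and each inserted copy of $(0,1)$ onto the interior of the edge given by \ref{O1}.

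This map is clearly continuous at vertices and on the inserted copies of $(0,1)$. For an end $\omega$ and a finite $X$, by \ref{O2} the component $C(X,\omega)$ contains an interval $[x,y]$ straddling $I(\omega)$. All points of $\Lambda$ between $x$ and $y$ are mapped to vertices, edges or ends of $C(X,\omega)$, which gives continuity at the gaps. As $|H|$ is Hausdorff, the map is an embedding.
\end{proof}

\subsection{From Decompositions to Orders}

\begin{theorem}[Mapping Theorem]\label{thm_mapping}
If every tile with at least two vertices has a decomposition, then $H$ has a Hamilton arc between any two distinct vertices $a$ and $b$.
\end{theorem}

\begin{proof}
Let $\D_0$ consist of the tile $V$ with entry $a$ and exit $b$. Obtain the ordered partition $\D_{n+1}$ from $\D_n$ by replacing each tile $R$ with $|R| \geq 2$ by the tiles of a decomposition, its \emph{children}. In this proof, `tile' means a member of some $\D_n$.

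Every vertex $v$ eventually forms a singleton tile. Indeed, along the sequence of tiles $T$ containing $v$, the index of $t(T)$ in our enumeration never decreases and is bounded by the index of $v$. So $t(T)$ is eventually constant. From then on, by \ref{D4}, the depth drops at each step until a singleton is reached.

Any two vertices therefore lie in different tiles of some $\D_n$, and we order them accordingly. By \ref{D1}, a tile with entry $p$ and exit $q$ is the interval $[p,q]$ of this linear order. We verify the hypotheses of Lemma~\ref{lem_order}.

For \ref{O1}, consider the smallest tile containing both vertices of a jump. The two vertices are the exit and the entry of two consecutive children of this tile, so \ref{D2} applies.

For \ref{O3}, let $T$ be a child of $R$. The union of the children of $R$ preceding $T$ is a finite union of tiles, or the complement in $R$ of such a union. So it is finitely separated by Lemma~\ref{lem_ends}. Every set $[a,v] \setminus \{v\}$ is a finite union of sets of this form.

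For \ref{O2}, call a set \emph{good} if both it and its complement are finite unions of intervals. The good sets form a Boolean algebra. By \ref{D1}, each child of a tile has an immediate predecessor among the children unless it is the first, and an immediate successor unless it is the last. By induction all tiles are good, and in particular so are all singletons. By Lemma~\ref{lem_ends} it remains to show that every $S \in \B$ is good.

Call a tile \emph{split} if it meets both $S$ and $V\setminus S$. A split tile is a region, so it contains both endvertices of an edge of $G$ leaving $S$. There are finitely many such edges, and each lies in only finitely many tiles. So there are finitely many split tiles. We show that $R \cap S$ is good for every tile $R$. This is clear if $R$ is not split. If $R$ is split, we may assume by induction that it holds for all children of $R$. By \ref{D3} there are children $T_1,\ldots,T_m$ such that the good set $R \setminus (T_1 \cup \dots \cup T_m)$ lies inside $S$ or outside $S$. Hence $R \cap S$ is good. The case $R=V$ completes the proof.
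\end{proof}

\section{The Decomposition Theorem}\label{sec_decomp}

\subsection{Overview}
This section is devoted to the following result.

\begin{theorem}[Decomposition Theorem]\label{thm_decomp}
If every class contains at most two zones, then every tile with at least two vertices has a decomposition.
\end{theorem}

Together with Theorem~\ref{thm_mapping}, this provides all the Hamilton arcs promised in Theorems~\ref{thm_cube} and~\ref{thm_higher}.

Fix a tile $R$ with entry $a$ and exit $b \neq a$, and put $t=t(R)$. Since decompositions can be reversed, we may assume that $a$ is at least as close to $t$ in $G^*[R]$ as $b$ is. Let $K \subset R$ be the class of $a$. All vertices of $K$ will become singleton tiles, so \ref{D4} will hold if $t \in K$.

If $t \notin K$, take a shortest $a$--$t$ path in $G^*[R]$. Let $P_0$ be its final segment after its last vertex in $K$, and let $r_0$ be the first vertex of $P_0$. So $r_0$ has a neighbour in $K$. In this case \ref{D4} will follow from:
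\begin{equation}\tag{$\ast$}\label{star}
\text{some tile contains $P_0$ and has $r_0$ as a terminal.}
\end{equation}

\subsubsection{Proof strategy}
The case that $a$ is small is short. If $a$ is large, we grow two sequences of tiles, one from $a$ and one from $b$. A tile with neighbours $u,v \in K$ can carry a sequence from the vicinity of $u$ to the vicinity of $v$. A dummy edge $uv$ can do so too, but only if the sequence currently ends within distance one of $u$. The main point, Lemma~\ref{lem_near}, is that this can be arranged again and again unless $u$ lies in a trap. To do so we detach a neighbour of $u$ from the part of the graph behind it, and postpone the visit to that part.

\subsection{The Case of a Small Vertex}
Suppose that $a$ is small, so $K=\{a\}$. Let $T_1,\ldots,T_m$ be the components of $R \setminus \{a\}$, with $b \in T_m$. Choose a neighbour $r_i \in T_i$ of $a$, taking $r_0$ in the component containing $t$ if $t \neq a$.

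For $i<m$, give $T_i$ the exit $r_i$ and an entry within distance one of $r_i$. Give $T_m$ the exit $b$. Its entry is $r_m$, unless $r_m=b$ and $|T_m| \geq 2$, in which case it is a neighbour of $r_m$. All entries are within distance two of $a$, and all exits except the last are within distance one of $a$. So $\{a\},T_1,\ldots,T_m$ satisfies \ref{D1}--\ref{D3} and \eqref{star}.

\subsection{Chains and Stocks}

\subsubsection{Blanket assumptions}
From now on $a$ is large, so $K$ consists of one or two zones. Let $K_0$ be the set of vertices of $K$ that lie in no trap. By Lemma~\ref{lem_zones}, the set $K_0$ is empty or a single zone. Let $F_0$ be the finite set of vertices outside $K$ that have a neighbour in some trap $U \subset K$ without being the root of a leg of $U$.

\begin{defn}[Chain]
A \emph{chain} is a finite sequence of disjoint tiles satisfying \ref{D2}. Its \emph{first vertex} is the entry of its first tile, and its \emph{last vertex} is the exit of its last tile. A chain is \emph{at} $u \in K$ if its last vertex is within distance $k-1$ of $u$, and \emph{near} $u$ if its last vertex is within distance one of $u$. A \emph{spare chain} is a chain whose first and last vertex are each within distance $k-1$ of $K_0$.
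\end{defn}

Our basic way of extending a chain is the following.
\begin{enumerate}[label=(M)]
\item\label{M} Suppose a chain is at $u$. Let $T$ be a region disjoint from it, let $r \in T$ be a neighbour of $u$, and let $y \in T$ be a neighbour of $v \in K$. Append $T$ with entry $r$. As its exit take $y$, unless $y=r$ and $|T| \geq 2$, in which case take a neighbour of $y$. The result is a chain at $v$.
\end{enumerate}

\begin{defn}[Stock]
A \emph{stock} is a pair $(Q,Y)$, where $Q$ is a region with $K \subset Q \subset R \setminus F_0$ and $Y \subset K$ is finite. We \emph{take a tile from the stock} either by adding a vertex of $K \setminus Y$ to $Y$, the tile being this singleton, or by deleting from $Q$ a region $T \subset Q \setminus K$ such that $Q \setminus T$ is a region. In the second case we require that some vertex of $T$ is adjacent to $K$, or to a small neighbour of $K$.
\end{defn}

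So $Q \setminus Y$ is the set of vertices still available, and it contains almost all neighbours of each vertex of $K$. By Lemma~\ref{lem_cut}, any path of $G^*$ in $Q \setminus K$ with a vertex adjacent to $K$ lies in a tile that can be taken from the stock.

Suppose we are given a stock and a chain disjoint from $Q\setminus Y$. To \emph{extend} the chain means to take finitely many tiles from the stock, append some of them to the chain, and arrange all the others into spare chains.

\subsection{Moving Within a Zone}

Call $u \in K_0$ \emph{loose} if from every stock we can take finitely many tiles such that one of them is a singleton $\{r\}$ with $r \in N(u)$, and the others can be arranged into spare chains.

\begin{lemma}\label{lem_loose}
If $u \in K_0$ is not loose, then $k=3$, and there is a finite set $Y \subset K$ such that almost all neighbours of $u$ are roots of legs of $Y$.
\end{lemma}

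\begin{proof}
Let the stock $(Q,Y)$ witness that $u$ is not loose, and let $r \in Q \setminus Y$ be any neighbour of $u$. Then $r \notin K$, since otherwise we could take $\{r\}$. So $r$ is small. Let $Q'$ be the component of $Q \setminus \{r\}$ containing $K$, and let $M_1,\ldots,M_m$ be the other components. We can take $M_1,\ldots,M_m,\{r\}$ from the stock, in this order, leaving $(Q',Y)$. By assumption, therefore, the $M_i$ cannot be arranged into spare chains, not even with the help of further tiles from $(Q',Y)$. In particular $m \geq 1$.

Give each $M_i$ an entry $x_i \in N(r)$ and an exit within distance one of $x_i$. Then $M_1,\ldots,M_m$, in any order, is a chain. Its first vertex is within distance two of $u$, and its last vertex is within distance three of $u$. Since it is not spare, $k=3$. So from now on connectedness in $G^*$ and in $G$ agree.

Suppose some $M_i$ is a singleton or contains two neighbours of $r$. Then both its terminals can be chosen in $N(r)$, and putting it last gives a spare chain. Hence each $M_i$ has at least two vertices and contains exactly one neighbour of $r$.

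Next, suppose that $r$ has a neighbour $x \in Q' \setminus Y$. If $x \in K$, then $M_1,\ldots,M_m,\{x\}$ is a spare chain. So $x \notin K$. Choose a path in $G[Q']$ from $x$ to $K$. Let $w$ be its first vertex in $K$, let $y$ be the preceding vertex, and let $P$ be the segment from $x$ to $y$.

We claim that $w \in K_0$. Otherwise $w$ lies in a trap $U \subset K$, and since $y \notin F_0$, the vertex $y$ is the root of a leg $L$ of $U$. The connected set $V(P) \cup \{r,u\}$ avoids $U$ and contains $y$, so $u \in L$. This contradicts Lemma~\ref{lem_zones}(a), and the claim follows.

Take from $(Q',Y)$ a tile $T$ containing $P$, with entry $x$ and an exit within distance one of $y$. Then $M_1,\ldots,M_m,T$ is a chain whose last vertex is within distance two of $w$. So it is spare, a contradiction.

Thus all neighbours of $r$ in $Q'$ lie in $Y$. It follows that $L_r=\{r\} \cup M_1 \cup \dots \cup M_m$ is a component of $G[Q \setminus Y]$ in which only $r$ has neighbours in $Y$. Distinct choices of $r$ give disjoint sets $L_r$, so almost all of them send no edge out of $Q$. All of these are legs of $Y$.
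\end{proof}

\begin{lemma}\label{lem_near}
For any stock, a chain at $u \in K_0$ can be extended to a chain near $u$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices that can be reached from $u$ by a sequence of linked pairs. It lies in the zone of $u$, which is $K_0$.

We claim that $U$ is infinite or contains a loose vertex. Suppose not. Then $k=3$ by Lemma~\ref{lem_loose}. Let $u' \in U$, and let $Y'$ be the finite set which that lemma provides for $u'$. No vertex of $Y' \setminus U$ is linked to $u'$, and only finitely many legs of $Y'$ meet $U$. So almost every neighbour of $u'$ is the root of a leg of $Y'$ that avoids $U$ and has all its outside neighbours in $U$. Such a leg is also a leg of $U$. Hence $U$ is a trap, contrary to $u \in K_0$.

Let $(Q,Y)$ be the given stock. By the claim there is a sequence $u=u_0,\ldots,u_m$ of successively linked vertices such that $u_m$ is loose or $u_m \notin Y$. Choose a shortest one. Then for $i<m$ the vertex $u_i$ is not loose, so almost all its neighbours are small. In any stock, therefore, $u_i$ and $u_{i+1}$ have an available common neighbour outside $K$.

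For $i=0,\ldots,m-1$ in turn, take a tile containing such a common neighbour and apply \ref{M}. This brings the chain to $u_m$ without changing $Y$. Now append $\{u_m\}$ if $u_m \notin Y$, and otherwise a singleton $\{r\}$ with $r \in N(u_m)$ provided by looseness. The chain is now near $u_m$.

Finally we go back. Suppose the chain is near $u_{i+1}$. Take a new tile containing a common neighbour $r$ of $u_i$ and $u_{i+1}$. Give it the exit $r$ and an entry within distance one of $r$. This entry is within distance three of the last vertex of the chain. So we may append the tile, and the chain is then near $u_i$.
\end{proof}

\begin{lemma}\label{lem_move}
Let $u$ and $v$ lie in the same zone of $K$. For any stock, a chain at $u$ can be extended to a chain at $v$.
\end{lemma}

\begin{proof}
If the zone is a trap, it suffices to treat linked vertices $u$ and $v$. Almost all their common neighbours are roots of legs, so they lie outside $K$. Take a tile containing one of them and apply \ref{M}.

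Now let $u,v \in K_0$, and let $(Q,Y)$ be the stock. By Lemma~\ref{lem_zones}(a), only finitely many edges of $G^\dagger$ leave $Q$ or leave a set $U^+$ for a trap $U \subset K$. So there is a $u$--$v$ path $P$ in $G^\dagger$ using none of them. Then $P$ lies in $Q$, and all its vertices in $K$ lie in $K_0$. Apply Lemma~\ref{lem_cut} with $F=V(P) \setminus K$.

Define vertices $w_0=u,w_1,\ldots,w_n=v$ of $K_0$ along $P$ as follows. Given $w_i \neq v$, let $r$ be its successor on $P$. If $r \in K$, put $w_{i+1}=r$. Otherwise $r$ lies in one of the regions from Lemma~\ref{lem_cut}, which we call $T_i$. Let $y$ be the last vertex of $P$ in $T_i$, and let $w_{i+1}$ be its successor. By Lemma~\ref{lem_cut}(a) we have $w_{i+1} \in K$.

The regions $T_i$ are distinct, and we begin by taking all of them from the stock. Suppose the chain is at $w_i$. If $T_i$ is defined, \ref{M} brings it to $w_{i+1}$. Otherwise $d(w_i,w_{i+1}) \leq k-2$. By Lemma~\ref{lem_near} we can extend the chain to be near $w_i$, and it is then at $w_{i+1}$.
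\end{proof}

\subsection{The Case of a Large Vertex}

\begin{proof}[Proof of Theorem~\ref{thm_decomp}]
The case that $a$ is small was dealt with above. For large $a$ we proceed in three steps.

\medskip
\noindent\textbf{Step 1: Starting the two chains.}
For each vertex of $\{b\} \cup F_0$ that lies in $R \setminus K$, choose a path in $G^*[R \setminus K]$ from this vertex to a neighbour of $K$. Let $F$ consist of the vertices of these paths and, if $t \notin K$, of $P_0$. Apply Lemma~\ref{lem_cut} to $R$ and $F$, and call the resulting regions that meet $F$ \emph{reserved}. In each reserved region $T$ fix a neighbour $r_T$ of $K$, choosing $r_0$ in the one containing $P_0$. Let $Q$ be $R$ without the reserved regions, and let $Y=\{a,b\} \cap K$. Then $(Q,Y)$ is a stock.

The first chain consists of $\{a\}$, and is at $a$. If $b \in K$, the second chain consists of $\{b\}$, and is at $v=b$. Otherwise it consists of the reserved region $T$ containing $b$, with entry $b$. Its exit is $r_T$, unless $r_T=b$ and $|T| \geq 2$, in which case it is a neighbour of $r_T$. Either way $r_T$ is a terminal, and the chain is at a neighbour $v \in K$ of $r_T$.

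\medskip
\noindent\textbf{Step 2: Assigning a chain to each zone.}
We arrange that every zone of $K$ has its own chain at one of its vertices. There is nothing to do unless $K$ has two zones $Z_1,Z_2$, and $a$ and $v$ lie in the same one, say $Z_1$. By Lemma~\ref{lem_zones}(b), there is then an edge $z_1z_2$ of $G$ with $z_i \in Z_i$.

If $z_1 \in \{a,b\}$, the chain consisting of $\{z_1\}$ is already at $z_2$. Otherwise take $\{z_1\}$ from the stock, bring the first chain to $z_1$ by Lemma~\ref{lem_move}, and append $\{z_1\}$. This chain is now at $z_2$. In both cases the other chain is still at a vertex of $Z_1$.

\medskip
\noindent\textbf{Step 3: Covering $R$.}
From now on, each chain will be at a vertex of its zone after every operation. By Lemma~\ref{lem_move} we can therefore bring one of the chains to any given vertex of $K$ at any time.

For each reserved region $T$ not used in Step~1, bring a chain to a neighbour $u \in K$ of $r_T$, and append $T$ by \ref{M} with $r=y=r_T$. The chain remains at $u$. This secures \eqref{star}.

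Now go through the vertices $x$ of $R$ in order. If $x$ lies in neither of the two chains yet, there are three possibilities.
\begin{itemize}
\item If $x \in K \setminus Y$, take $\{x\}$ from the stock, bring a chain to $x$, and append $\{x\}$.
\item If $x \in Q \setminus K$, choose a path in $G^*[Q\setminus K]$ from $x$ to a neighbour $r$ of some $u \in K$. Take a tile containing this path, bring a chain to $u$, and append the tile by \ref{M} with $y=r$.
\item Otherwise $x$ lies in a spare chain created earlier. Its first vertex is within distance $k-1$ of some $u \in K_0$. Bring a chain to $u$, extend it to be near $u$ by Lemma~\ref{lem_near}, and append the whole spare chain. The result is at a vertex of $K_0$.
\end{itemize}
After dealing with $x$, add one more tile to each of the two chains, as follows. If the chain is at $u$, choose an available neighbour $r$ of $u$. If $r \in K$, take and append $\{r\}$. Otherwise take a tile containing $r$ and apply \ref{M} with $y=r$. The chain remains at $u$.

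In the limit we obtain two infinite sequences of tiles which together partition $R$. Put the second one after the first in reverse order, exchanging the entry and exit of each of its tiles. Then \ref{D1}, \ref{D2} and \ref{D4} hold.

For \ref{D3}, let $S \in \B$, where we may assume that $K \subset S$. Let $W$ be the finite set of endvertices of the edges of $G$ leaving $S$. Only finitely many tiles meet $W$. Consider a tile $T \not\subset S$ that avoids $W$. As $T$ is connected, it lies outside $S$ together with all its neighbours. So $T$ neither lies in $K$ nor is adjacent to $K$, and hence it is adjacent to a small neighbour $r$ of $K$. Then $r \notin S$, so $r \in W$. The small vertices of $W$ have only finitely many neighbours, so there are only finitely many such tiles $T$. Thus almost all tiles lie in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_higher}, and of $\ref{iii}\Rightarrow\ref{ii}\Rightarrow\ref{i}$ in Theorem~\ref{thm_cube}]
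The hypothesis of Theorem~\ref{thm_decomp} is \ref{iii} if $k=3$, and holds automatically if $k \geq 4$. So Theorem~\ref{thm_mapping} gives a Hamilton arc between any two distinct vertices $a,b$. Choose them adjacent. Since $|V| \geq 3$, the arc does not use the edge $ab$, and adding this edge yields a Hamilton circle.
\end{proof}

\section{Classes with Three Zones}\label{sec_nec}

\subsection{Overview}
It remains to prove $\ref{i}\Rightarrow\ref{iii}$ in Theorem~\ref{thm_cube}. Throughout this section, $k=3$ and $C$ is a Hamilton circle of $H$. We first extend the argument for Theorem~\ref{thm_example} to show that $C$ enters the legs of a trap from outside only finitely often. It follows that $C$ crosses each finite cut of $G^\dagger$ in finitely many edges. Every zone then needs its own side from which $C$ approaches the end of its class.

As $C$ has two edges at each vertex, only finitely many edges of $C$ leave any given finitely separated set.

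\subsection{How a Circle Meets a Trap}

\begin{lemma}\label{lem_trap}
Let $U$ be a trap. Only finitely many edges of $C$ leave the union of the legs of $U$.
\end{lemma}

\begin{proof}
Let $F$ be the finite set consisting of $U$ and those neighbours of $U$ that are not roots of legs of $U$. Call a leg \emph{clean} if no edge of $C$ joins it to $F$. Almost all legs are clean. The others belong to $\B$, so only finitely many edges of $C$ leave them.

Let $L$ be a clean leg with root $r$. Let $M_1,\ldots,M_m$ be the components of $L-r$, let $x_i$ be the neighbour of $r$ in $M_i$, and put $W=\{r,x_1,\ldots,x_m\}$. The sets $D_i=M_i \setminus\{x_i\}$ are non-empty. Their vertices have distance at least two from $r$, so every edge of $H$ leaving $D_i$ ends in $W \cup U$. Hence $D_i$ is finitely separated, and every edge of $C$ leaving it ends in $W$.

The space $C \setminus W$ consists of $m+1$ open arcs. By Lemma~\ref{lem_jump}, if one of them contains a vertex of $D_i$, then all its vertices lie in $D_i$. This accounts for at least $m$ of the arcs. So a single remaining arc contains all vertices outside $L$, and no vertex of $L$. It follows that exactly two edges of $C$ leave $L$, and that they start at distinct vertices of $W$. If such an edge starts at some $x_i$, then it ends within distance one of $U$. As $L$ is clean, it ends at the root of another leg of $U$.

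Now let $e$ be an edge of $C$ from a vertex in no leg to a clean leg. By the above, $e$ enters this leg at its root. Follow $C$ from $e$ in this direction. We leave the leg at some $x_i$ and enter another leg at its root, and this repeats as long as the legs are clean. Stop upon reaching the root of a leg that is not clean, and call the part of $C$ traversed the \emph{run} of $e$. If the run never stops, then it passes through infinitely many roots. In that case it converges in $C$ to the limit of these roots, which is the common end $\omega_u$ of the vertices $u \in U$.

So all runs terminate in one fixed finite subset of $C$. Every edge of a run, apart from the first, has both endvertices in legs. Hence no run contains the first edge of another, and no two runs approach the same point of $C$ from the same side. There are therefore only finitely many edges $e$.
\end{proof}

\begin{lemma}\label{lem_cross}
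If only finitely many edges of $G^\dagger$ leave $S \subset V$, then only finitely many edges of $C$ leave $S$.
\end{lemma}

\begin{proof}
Every edge of $G$ leaving $S$ has an endvertex that is small or lies in a trap. Choose one for each such edge, and let $X$ be the finite set so obtained. An edge of $C$ leaving $S$ comes from a path of length at most three in $G$ that meets $X$. So it has an endvertex within distance one of some $u \in X$. For small $u$, this leaves finitely many possibilities.

Suppose that $u$ lies in a trap $U$. Being a zone, $U$ lies on one side of $S$, and almost all its legs lie entirely on that side. Let $A$ be the union of these legs. By Lemma~\ref{lem_trap}, and since each of the finitely many other legs is finitely separated, only finitely many edges of $C$ leave $A$. As $A$ contains almost all neighbours of $u$, there are again finitely many possibilities.
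\end{proof}

\subsection{Completing the Characterisation}

\begin{proof}[Proof of $\ref{i}\Rightarrow\ref{iii}$ in Theorem~\ref{thm_cube}]
Suppose that $u_1,u_2,u_3$ lie in three different zones of one class, and let $\omega=\omega_{u_1}=\omega_{u_2}=\omega_{u_3}$. Partition $V$ into sets $S_1,S_2,S_3$ with $u_i \in S_i$, each left by only finitely many edges of $G^\dagger$. Let $Y$ be the finite set of large endvertices of these edges.

Consider an end $\omega'$ different from all $\omega_y$ with $y \in Y$. By Lemma~\ref{lem_ends}, it lives in some $B \in \B$ that avoids $Y$. Only finitely many edges of $G$ leave $S_i \cap B$, and none of them has two large endvertices. So $S_i \cap B \in \B$ for each $i$, and $\omega'$ lives in one of these three sets. Thus $\omega'$ has a neighbourhood whose vertices all lie in a single $S_i$.

Delete from $C$ the end $\omega$, the ends $\omega_y$ for $y \in Y$, and the interiors of all edges between different sets $S_i$. By Lemma~\ref{lem_cross}, the remaining space has finitely many components. Each of its points belongs to one of the $S_i$: as a vertex, as a point of an edge inside $S_i$, or as an end in the sense of the previous paragraph. This assignment is locally constant, so each component contains vertices from only one $S_i$.

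Now $S_i$ contains almost all of $N(u_i)$, and these vertices converge to $\omega$. So $\omega \in C$, and for each $i$ some component with vertices in $S_i$ has $\omega$ in its closure. But in a circle, at most two of the components can have $\omega$ in their closure, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_classes}]
A trap has infinitely many legs, and each of them contains a bridge of $G$. So in case (A) there are no traps. In case (B) there are no dummy edges. In both cases $G^\dagger=G^*$, so every class contains at most one zone. In case (C) there are at most two zones altogether. Now apply Theorem~\ref{thm_cube}.
\end{proof}

\subsection{Outlook}
Our results leave open the second of Georgakopoulos's conjectures.

\begin{conj}[Georgakopoulos \cite{Geo,OPG}]\label{conj_square}
The square of every countable $2$-connected graph has a Hamilton circle.
\end{conj}

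The obstruction found here depends on bridges, so it gives no evidence against Conjecture~\ref{conj_square}. Indeed, by Corollary~\ref{cor_classes}(A), every graph covered by that conjecture at least has a Hamiltonian cube. The difficulty in carrying our method over to squares is that a region of a $2$-connected graph need not be $2$-connected. One would first have to find a family of tiles that is closed under decomposition.

\end{document}
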